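# Polynomial limit cycles with prescribed relaxation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar oscillators can be designed to approach a limit cycle exponentially or as a power of time. We construct a single polynomial system in nine variables, with one free real coefficient, that realizes every relaxation law decreasing to zero with local exponent at most $1/84$, however slow the law is. A circle is an asymptotically stable limit cycle of this system. Along almost every trajectory, the envelope of the distance to the circle equals the given law up to an absolute constant factor. A variant realizes laws such as $t^{-b}(\ln t)^c$, for small $b>0$, by the distance itself. In both cases the law is stored in the continued fraction of a frequency ratio.

## I. Introduction

An oscillator model specifies a periodic orbit and also the way in which perturbations of that orbit die out. The latter is measured by the distance $d(t)$ from a trajectory to the orbit. Provata [1] proposed designing models from a desired relaxation law, and obtained planar systems in which $d(t)$ is an exponential or a pure power $t^{-b}$. Those vector fields contain square roots and fractional powers.

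Polynomial models are more rigid. A stable limit cycle of a planar analytic system is either hyperbolic or has a return map $u\mapsto u-cu^m+\cdots$ with $m$ odd. The only planar laws are therefore exponentials and $t^{-1/2},t^{-1/4},\dots$. Margalef-Bentabol and Peralta-Salas [2] realized all multiplicities $m$ by polynomial fields, together with prescribed periods and configurations of cycles. Other design methods prescribe the orbit and its phase response [3].

In higher dimension the closest result is the universal equation of Bournez and Pouly [4]. This is a fixed polynomial system, of estimated dimension above 300, in which one component of a suitable solution approximates any given continuous function. The function is stored in the initial condition, and arbitrarily close initial conditions lead to blow-up, so it does not describe relaxation to an attractor. Recent work shows that stability of polynomial systems is undecidable [5,6] and that stable polynomial systems may have no tame Lyapunov function [7,8]. To our knowledge, no earlier result gives an asymptotically stable polynomial system with a freely prescribed relaxation law.

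Here we give such systems. The law is stored in one coefficient, and it is obeyed by all trajectories outside a proper algebraic subset.

Several ingredients are borrowed. The use of an irrational frequency ratio to produce extreme asymptotics goes back to Vijayaraghavan [9] and is also central in [4]. Our phase equations are of theta-neuron type [10], and are linearized by the usual Möbius substitution. Lemma 2 is first-order averaging.

Section II contains the construction. Section III treats generalized power laws, and Sec. IV proves the main result on arbitrarily slow laws. Section V compares the two cases, and Sec. VI lists open problems. Two lemmas are proved in the appendices.

Throughout, $C,c>0$ denote constants that may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. Constants are absolute unless stated otherwise.

## II. Construction of the dynamical system in 9D

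### A. Construction: A rate controlled by a frequency ratio

Fix $0<\varepsilon\le 1/2$, and put $\lambda=1-\varepsilon$ and $\omega=(\omega_1,\omega_2)=(1,\alpha)$. Consider two phases driving a linear filter:

$$
\frac{d\varphi_j}{d\tau}=\omega_j|1-\lambda e^{i\varphi_j}|^2,\qquad
\frac{dy}{d\tau}=\varepsilon^2(p-y),\qquad
p=\operatorname{Re}\big[(e^{i\varphi_1}-\lambda)(e^{-i\varphi_2}-\lambda)\big].
\tag{1}
$$

Note that $|p|\le4$. Let $\mathcal L$ denote differentiation along (1). With $\gamma=2-\varepsilon$, define

$$
F_\alpha(\varepsilon)=\frac{\gamma^4}{2}\sum_{m,k\ge1}\lambda^{2(m+k-2)}\,T_{mk},\qquad
T_{mk}=\frac{\varepsilon^2}{\varepsilon^2+\gamma^2(m-k\alpha)^2}.
\tag{2}
$$

This sum detects rational approximations to $\alpha$ with denominators of order $1/\varepsilon$. Its integral over logarithmic scales can be made to follow a given function.

**Lemma 1.** *There are positive integers $D,F_0$ with the following property. Let $a:[0,\infty)\to\mathbb R$ be nondecreasing and 1-Lipschitz, with $a(0)=0$. Then there is an irrational $\alpha\in(0,1)$, with all partial quotients in $\{1,D\}$, such that $F_\alpha\le F_0D$ and*

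$$
\Phi(\ell):=\int_{\ln2}^{\ell}\big(F_\alpha(e^{-u})-F_0\big)\,du=a(\ell)+O(1)\qquad(\ell\ge\ln 2).
\tag{3}
$$

The next lemma shows that $F_\alpha$ is the time average of $py/\varepsilon^4$, for every choice of initial phases.

**Lemma 2.** *For such $\alpha$ there is a $C^1$ function $G=G_0(\varphi,\varepsilon)+G_1(\varphi,\varepsilon)\,y$ with*

$$
\mathcal LG=py/\varepsilon^4-F_\alpha(\varepsilon),\qquad |G_i|\le C\varepsilon^{-6},\qquad|\partial_\varepsilon G_i|\le C\varepsilon^{-8}.
\tag{4}
$$

The proofs are in Appendices A and B.

### B. Construction: The polynomial equations

The state is $(x,\xi,z_1,z_2,Y)\in\mathbb C^4\times\mathbb R=\mathbb R^9$. We write

$$
\begin{gathered}
s=|x|^2-1,\quad \sigma=s^2,\quad \varepsilon=|\xi|^2=e^{-\ell},\quad \psi=\arg\xi,\quad A=\tan\psi,\\
\varepsilon_j=|z_j|^2,\quad \varphi_j=2\arg z_j,\quad y=Y/\varepsilon,\quad g=\varepsilon_1\varepsilon_2,\quad f=py/\varepsilon^4-F_0,
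\end{gathered}
$$

with $\lambda$ and $p$ as in (1). The system is

$$
\begin{aligned}
\dot x&=(i-s^{2K+1})\,x,\\
\dot\xi&=\big[-\tfrac12(gV+\varepsilon^N)+igU\big]\,\xi,\\
\dot z_j&=\big[\varepsilon-\varepsilon_j+\tfrac i2\,g\,\omega_j|1-\lambda e^{i\varphi_j}|^2\big]\,z_j,\qquad j=1,2,\\
\dot Y&=-(gV+\varepsilon^N)Y+g\varepsilon^2(\varepsilon p-Y)-Y^{N+1}.
\end{aligned}
\tag{5}
$$

We use two choices of $K,N,V,U$.

**Choice P** (generalized power laws). For a positive integer $\kappa$, take $K=0$, $N=2\kappa+20$ and

$$
V=\varepsilon^{14}(\sin^2\psi+\varepsilon^{2\kappa}),\qquad U=-\kappa fV\sin\psi\cos\psi .
\tag{6}
$$

**Choice S** (slow laws). Take $K=21$, $N=20$ and

$$
V=-\varepsilon^{14}h,\qquad U=fV\sin\psi\cos\psi-\varepsilon^{17},\qquad h=h_0-\frac\varepsilon\eta+\frac\sigma\varepsilon ,
\tag{7}
$$

where

$$
h_0=\sin\psi\cos\psi-\sin^2\psi=\frac{A(1-A)}{1+A^2}\in\big[-\tfrac54,\tfrac14\big].
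$$

Here $\eta>0$ is a sufficiently small absolute rational number. The constants that we compare with $\eta$ will not depend on $\eta$.

The expressions $gp$, $g\cos\varphi_j$, $\varepsilon\sin^2\psi$, $\varepsilon\sin\psi\cos\psi$ and $\varepsilon y$ are polynomials in the state. Hence (5) is polynomial for both choices, and all its coefficients are rational apart from the factor $\alpha$. Choice S has degree 87. The circle

$$\Gamma=\{|x|=1,\ \xi=z_1=z_2=Y=0\}$$

is a periodic orbit, and $d(t)$ denotes the distance to it.

Wherever the derived variables are defined, (5) gives

$$
\begin{gathered}
\dot\sigma=-4(1+s)\sigma^{K+1},\qquad \dot\ell=gV+\varepsilon^N,\qquad \dot\psi=gU,\qquad \dot\varepsilon_j=2(\varepsilon-\varepsilon_j)\varepsilon_j,\\
\dot\varphi_j=g\,\omega_j|1-\lambda e^{i\varphi_j}|^2,\qquad \dot y=g\varepsilon^2(p-y)-Y^Ny .
\end{gathered}
\tag{8}
$$

Thus (1) runs inside (5) with $d\tau=g\,dt$, up to the term $Y^Ny$, while $\varepsilon$ drifts slowly.

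Put $r_j=\varepsilon_j/\varepsilon$, and define

$$
\Omega=\{x\ne0,\ \varepsilon\le\eta,\ \sigma\le\eta/2,\ \varepsilon_j\le1\},\qquad
\mathcal R=\Omega\cap\{\varepsilon>0,\ \tfrac12\le r_j\le2,\ |y|\le5\}.
$$

On $\mathcal R$ we have $\varepsilon^2/4\le g\le4\varepsilon^2$ and $d^2\asymp\varepsilon+\sigma$.

**Lemma 3.** *Take either choice, with $a$ and $\alpha$ as in Lemma 1.*

*(i) Every trajectory with $x\neq0$ exists for all $t\ge0$, has $\sigma$ nonincreasing to zero, and enters the forward invariant set $\Omega$. There $\varepsilon_j$ and $|Y|$ never exceed the larger of their initial values and, respectively, $\sup\varepsilon$ and $5\sup\varepsilon$. They tend to zero if $\varepsilon$ does.*

*(ii) If $\xi z_1z_2=0$, then $\varepsilon$ tends monotonically to zero. Otherwise the trajectory enters the forward invariant set $\mathcal R$.*

*(iii) On $\mathcal R$, the function $\Lambda=\Phi(\ell)+VG$ satisfies $\Lambda=a(\ell)+O(1)$ and*

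$$
|\dot\Lambda-gfV|\le C\big(\varepsilon^N+\varepsilon^{-7}|V\dot\ell|+\varepsilon^{-6}|\dot V|\big),
\tag{9}
$$

*where $C$ depends only on $N$.*

*Proof.* (i) The claim about $\sigma$ follows from (8). In Choice P, $V\ge0$ everywhere. In Choice S, $V>0$ when $\varepsilon$ is large in terms of $\sigma(0)$, and also when $\varepsilon\ge\eta$ and $\sigma\le\eta/2$. Wherever $V\ge0$ we have $\dot\varepsilon\le-\varepsilon^{N+1}$.

Hence $\varepsilon$ is bounded and eventually stays below $\eta$. By (8), $\varepsilon_j$ is bounded and eventually stays below 1. The term $-Y^{N+1}$ keeps $Y$ bounded.

On $\Omega$ we have $|V|\le\varepsilon^{13}$ and $|\dot\ell|\le2\varepsilon^{13}$. If $|Y|\ge5\varepsilon$, then

$$
\tfrac{d}{dt}|Y|\le g\big(|V|-\varepsilon^2/5\big)|Y|-|Y|^{N+1}\le-|Y|^{N+1}.
$$

This and the equation for $\varepsilon_j$ give the remaining claims.

(ii) If $\xi z_1z_2=0$, then $\dot\varepsilon=-\varepsilon^{N+1}$. Otherwise, on $\Omega$,

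$$
\tfrac d{dt}\ln r_j=2\varepsilon(1-r_j)+\dot\ell\quad
\begin{cases}\ge\varepsilon/2,&r_j\le1/2,\\ \le-\varepsilon,&r_j\ge2.\end{cases}
\tag{10}
$$

The bound $|\dot\ell|\le2\varepsilon^{13}$ implies $\int^\infty\varepsilon^4dt=\infty$. So each $r_j$ enters $[1/2,2]$ and stays there. From then on, $\frac d{dt}|y|\le-\varepsilon^4|y|/20$ whenever $|y|\ge5$. So $y$ enters $[-5,5]$ and stays there.

(iii) The first claim follows from (3) and $|VG|\le C\varepsilon^7$. For the second,

$$
\dot\Lambda=(F_\alpha-F_0)(gV+\varepsilon^N)+V\big(g\,\mathcal LG-\varepsilon\dot\ell\,\partial_\varepsilon G-G_1Y^Ny\big)+G\dot V .
$$

Now use (4) and $|Y|\le5\varepsilon$. ∎

## III. Generalized power law approach to limiting orbits

We begin with the simpler case, in which $\varepsilon$ decreases monotonically and $A$ controls its speed.

**Theorem 1.** *Let $0<b_1\le1/32$. Let $\rho:[1,\infty)\to(0,1]$ satisfy $\rho(1)=1$ and*

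$$
(t/t')^{1/32}\le\rho(t')/\rho(t)\le(t/t')^{b_1}\qquad(1\le t\le t').
$$

*Take Choice P with $\kappa\ge1/(4b_1)$. There is an $\alpha$ for which $\Gamma$ is asymptotically stable and attracts every point with $x\neq0$, and*

$$d(t)\asymp\rho(t)\qquad(t\to\infty)$$

*on every trajectory with $xz_1z_2\operatorname{Re}\xi\operatorname{Im}\xi\ne0$. The constants may depend on $\rho$, $\kappa$ and the trajectory.*

*Proof.* Define $\Theta$ by $\Theta(-2\ln\rho(t))=\ln t$. Its slopes lie in $[16,1/(2b_1)]$. Hence

$$a(\ell)=\frac{\Theta(\ell)-16\ell}{2\kappa}$$

satisfies the hypotheses of Lemma 1, which supplies $\alpha$. Since $\dot\varepsilon\le-\varepsilon^{N+1}$, Lemma 3(i) gives stability and attraction.

A trajectory of the stated kind enters $\mathcal R$, where $\dot\ell\ge gV\ge\varepsilon^{16+2\kappa}/4$. Therefore

$$
\varepsilon^N\le4\varepsilon^4\dot\ell,\qquad|\dot\psi|\le C\varepsilon^{-4}\dot\ell,\qquad|\dot V|\le C\varepsilon^{10}\dot\ell .
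$$

By (9), $|\dot\Lambda-gfV|\le C\varepsilon^4\dot\ell$, which is integrable in time. Equation (6) gives $\frac d{dt}\ln|A|=-\kappa gfV$, so

$$\ln|A|=-\kappa a(\ell)+O(1).$$

Thus $\sin^2\psi\asymp e^{-2\kappa a(\ell)}\ge\varepsilon^{2\kappa}$, and

$$\dot\ell\asymp e^{-16\ell-2\kappa a(\ell)}=e^{-\Theta(\ell)}.$$

The slopes of $\Theta$ lie between positive constants, so integration gives $t\asymp e^{\Theta(\ell)}$. Equivalently, $\varepsilon\asymp\rho(t)^2$. Finally, $\sigma$ decays exponentially, so $d^2\asymp\varepsilon$. ∎

## IV. Arbitrarily slow approach to limiting orbits

### A. Slow approach: The mechanism and the main result

In Choice S the variable $\sigma$ decays as a power of time and acts as a floor for $\varepsilon$. The trajectory repeatedly falls to this floor and makes an excursion away from it. During an excursion $\varepsilon$ grows and $A$ is spent at the rate set by (3). The excursion ends when $A$ is comparable to $\varepsilon$. Its height is thus a function of the floor level, and Lemma 1 lets us choose that function.

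**Theorem 2.** *Let $\rho:[1,\infty)\to(0,1]$ be nonincreasing, with $\rho(1)=1$, $\rho(t)\to0$, and $t^{1/84}\rho(t)$ nondecreasing. Take Choice S. There is an $\alpha$ for which $\Gamma$ is asymptotically stable and attracts every point with $x\ne0$. Moreover, every trajectory with $xs\xi z_1z_2\ne0$ satisfies, for all sufficiently large $t$,*

$$
d(t)\le C\rho(t),\qquad \max_{t\le t'\le2t}d(t')\ge\rho(t)/C,
\tag{11}
$$

*where $C$ is an absolute constant. In particular, $\sup_{t'\ge t}d(t')\asymp\rho(t)$.*

### B. Slow approach: Proof of Theorem 2

**Choice of $\alpha$.** The function $\mu(L)=-2\ln\rho(e^{21L})$ is nondecreasing and $\tfrac12$-Lipschitz, with $\mu(0)=0$ and $\mu(L)\to\infty$. Put

$$a=\mu+\mu\circ\mu+\mu\circ\mu\circ\mu+\cdots .$$

Then $a$ is nondecreasing and 1-Lipschitz, $a(0)=0$, and

$$
\mu(L)+a(\mu(L))=a(L).
\tag{12}
$$

Take $\alpha$ from Lemma 1.

On $\mathcal R$, if $\sigma\ge3\varepsilon$ then $h\ge3/4$, and so $\dot\varepsilon>0$. Since $\sigma$ is nonincreasing and tends to zero, every trajectory in $\mathcal R$ enters the forward invariant set

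$$\mathcal R'=\mathcal R\cap\{\sigma\le3\varepsilon\}.$$

There $d^2\asymp\varepsilon$. Steps 1–3 take place in $\mathcal R'$.

**Step 1: a monotone quantity.** We have $|h|\le4$, and therefore

$$
|\dot\ell|\le Cg\varepsilon^{14},\qquad|\dot\psi|\le Cg\varepsilon^{10},\qquad|\dot\sigma|\le C\varepsilon^{22},\qquad|\dot V|\le Cg\varepsilon^{24}.
$$

So (9) gives $\dot\Lambda=gfV+O(g\varepsilon^{18})$. Also $\dot A=gfVA-g\varepsilon^{17}(1+A^2)$. Consequently $W=Ae^{-\Lambda}$ satisfies

$$
\dot W=-g\varepsilon^{17}(1+A^2)\,e^{-\Lambda}\,\big(1+O(\varepsilon)\big).
\tag{13}
$$

For small $\eta$, the last factor lies in $[1/2,2]$.

Let $\vartheta$ be a continuous argument of $\cos\psi+ie^{-\Lambda}\sin\psi$, so that $\tan\vartheta=W$. Since $|\Lambda|\le\ell+C$, equation (13) gives

$$
-\dot\vartheta\ge\tfrac12\,g\varepsilon^{17}e^{-|\Lambda|}\ge c\,\varepsilon^{20}.
\tag{14}
$$

By continuity this also holds where $A=\infty$. Thus $W$ moves through $\mathbb R\cup\{\infty\}$ strictly in the decreasing direction.

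**Step 2: the fall to the floor.** For $A\ge2$ we have $h_0\le-2/5$. Hence

$$
A\ge2\ \text{ and }\ \varepsilon\ge5\sigma\quad\Longrightarrow\quad\dot\ell\ge g\varepsilon^{14}/5>0 .
\tag{15}
$$

Suppose that $A(t_0)=\infty$ and that $t_2$ is the first later time with $A=2$. By Step 1, $2\le A<\infty$ on $(t_0,t_2]$. We claim that

$$
\varepsilon(t_2)\le5\sigma(t_0).
\tag{16}
$$

If not, (15) shows that $\varepsilon>5\sigma(t_0)$ throughout $[t_0,t_2]$ and that $\ell$ increases there. By (13) and (15),

$$\frac d{dt}\frac1W\le Ce^{a(\ell)}\varepsilon^3\dot\ell .$$

Integrating from $t_0$, where $1/W=0$, gives

$$\tfrac12e^{\Lambda(t_2)}\le C\eta^3e^{a(\ell(t_2))}.$$

Since $\Lambda=a(\ell)+O(1)$, this is impossible for small $\eta$. In particular, if $\sigma\equiv0$, no such pair $t_0,t_2$ exists.

**Step 3: the height of an excursion.** Let the state be in $\mathcal R'$ at time $t_*$, and suppose that $\dot\varepsilon(t_1)\ge0$ at some $t_1>t_*$. If $A=\infty$ somewhere in $[t_*,t_1]$, let $t_0$ be the last such time and put $\ell_0=-\ln\sigma(t_0)$. Otherwise put $\ell_0=\ell(t_*)$. We claim that

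$$
\varepsilon(t_1)\le\max\big\{\sqrt{\sigma(t_1)},\ Ce^{-\mu(\ell_0)}\big\}.
\tag{17}
$$

Assume that $\varepsilon^2>\sigma$ at $t_1$. Since $\dot\varepsilon\ge0$ forces $h>0$, we get $h_0>\varepsilon/\eta-\varepsilon\ge\varepsilon$. Therefore $\varepsilon\le A<1$ at $t_1$.

Let $t_2$ be the first time with $A\le2$ after $t_0$, or from $t_*$ on if there is no $t_0$. In the first case (16) applies, and it also shows that $\sigma(t_0)>0$. In the second case (15) gives

$$\varepsilon(t_2)\le\max\{\varepsilon(t_*),5\sigma(t_*)\}\le15\varepsilon(t_*).$$

In both cases $\ell(t_2)\ge\ell_0-C$. Since $W$ is finite and decreasing on $[t_2,t_1]$,

$$W(t_1)\le2e^{-\Lambda(t_2)}\le Ce^{-a(\ell_0)}.$$

Combining this with $\varepsilon\le A=We^{\Lambda}$ at $t_1$ gives

$$\ell(t_1)+a(\ell(t_1))\ge a(\ell_0)-C.$$

The function $\ell+a(\ell)$ has slope at least 1, so (12) yields (17).

We always have $\ell_0\ge\ell(t_*)-\ln3$, $\sigma(t_1)\le3\varepsilon(t_*)$ and $\mu(\ell)\le\ell/2$. Applying (17) at a maximum of $\varepsilon$ on $[t_*,t]$ gives

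$$
\varepsilon(t)\le Ce^{-\mu(\ell(t_*))}\qquad(t\ge t_*).
\tag{18}
$$

**Step 4: Lyapunov stability.** Suppose that $\varepsilon,\sigma,\varepsilon_j,|Y|\le\zeta\le\eta/2$ initially. If $\varepsilon$ never reaches $2\zeta$, Lemma 3(i) keeps the trajectory close to $\Gamma$.

Otherwise $\xi z_1z_2\neq0$. Let $t_*$ be the first time with $\varepsilon=2\zeta$. At that time $\sigma\le3\varepsilon$, and Lemma 3(i) gives $r_j\le1$ and $|y|\le5$.

Suppose that $r_j(t_*)<1/2$. By (10), $r_j<1/2$ and $\dot r_j\ge\varepsilon_j/2$ throughout $[0,t_*]$. Hence $\int_0^{t_*}\varepsilon_j\,dt\le1$, and

$$\ln2\le\int_0^{t_*}g|V|\,dt\le\eta^{13},$$

a contradiction. So the state at $t_*$ lies in $\mathcal R'$. The bound (18) tends to zero with $\zeta$, which proves stability.

**Step 5: attraction and the upper bound.** Lemma 3 covers the case $\xi z_1z_2=0$, so we may work in $\mathcal R'$.

If $\sigma\equiv0$, Step 2 shows that $\vartheta$ is bounded below. Then $\int^\infty\varepsilon^{20}dt<\infty$ by (14). Since $\dot\varepsilon$ is bounded, $\varepsilon\to0$.

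Now let $\sigma>0$. By (8), $\sigma\sim(84t)^{-1/21}$. Put $L=(\ln t)/21$, so that $e^{-\mu(L)}=\rho(t)^2$. For large $t$ we have $-\ln\sigma=L+O(1)$ on $[t/2,2t]$. Also, (14) and $\varepsilon\ge\sigma/3$ give $-\dot\vartheta\ge ct^{-20/21}$ there. Hence $W$ makes arbitrarily many full turns in each of $[t/2,t]$ and $[t,2t]$.

By (16), there is a time $t_2\in[t/2,t]$, preceded in that interval by a passage through $A=\infty$, with $\varepsilon(t_2)\le Ce^{-L}$. The maximum of $\varepsilon$ on $[t_2,t]$ is attained either at $t_2$ or at a time to which (17) applies with $\ell_0=L+O(1)$. Therefore

$$\varepsilon(t)\le C\max\{e^{-L/2},e^{-\mu(L)}\}=C\rho(t)^2 .$$

This proves attraction and the first inequality of (11).

**Step 6: the lower bound.** On $[t,2t]$ we have $\ell\le L+C$, and hence $\Lambda\le a(L)+C_1$ for an absolute constant $C_1$. Put $w=\tfrac12e^{-a(L)-C_1}$. Choose an interval $I\subset[t,2t]$ on which $W$ decreases from $w$ to $w/2$. On $I$,

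$$
c\,e^{a(\ell)-a(L)}\le A\le\tfrac12,\qquad h_0\ge\tfrac25A .
$$

Suppose that $\varepsilon\le\eta A/5$ throughout $I$. Then $h\ge A/5$, and

$$\dot\varepsilon\ge g\varepsilon^{15}A/5-\varepsilon^{21}\ge g\varepsilon^{15}A/10 .$$

By (13),

$$
-\frac{\dot W}W\le\frac{5g\varepsilon^{17}}{2A}\le25\,\frac{\varepsilon^2}{A^2}\,\dot\varepsilon\le\dot\varepsilon .
$$

Integration over $I$ gives $\ln2\le\eta$, a contradiction.

So at some time in $I$ we have $\varepsilon>\eta A/5$. At that time $\ell+a(\ell)\le a(L)+C$, where $C$ now includes the fixed constant $\eta$. By (12), $\ell\le\mu(L)+C$, that is, $\varepsilon\ge c\rho(t)^2$. This is the second inequality of (11). ∎

## V. Comparative Relaxation Properties

If the constants may depend on $\rho$, the hypotheses of both theorems need hold only for $t\ge t_0$. It suffices to replace $\rho$ by the function equal to 1 on $[1,t_0]$ and to $\rho(t)/\rho(t_0)$ afterwards.

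Theorem 1 then covers $t^{-b}(\ln t)^c$ for all real $c$ and $0<b<1/32$. It also covers laws whose local exponent alternates forever between two values in this range. It controls the distance at every large time, but its degree grows as the law becomes slower.

Theorem 2 uses one degree for all laws, including $1/\ln t$, $1/\ln\ln t$, and laws slower than the reciprocal of every iterated logarithm. It controls the envelope of the distance, which determines when a trajectory settles into a given neighbourhood of the cycle. Between excursions the distance is smaller. By Sec. I, none of these logarithmic laws is possible for a planar analytic limit cycle.

A linear change of coordinates turns $\Gamma$ into any ellipse and changes distances by bounded factors. One may also replace the first equation of (5) by $\dot s=-s^{2K+1}$ with $s\in\mathbb R$. Only constants in the equation for $\sigma$ change, and the same proofs apply. Both theorems then hold for a globally asymptotically stable equilibrium in $\mathbb R^8$.

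## VI. Conclusions and Open Problems

One real coefficient of a fixed polynomial system suffices to prescribe any sufficiently slow and regular relaxation envelope of a stable limit cycle. In particular, dimension and degree place no restriction on how slowly such a cycle can attract.

Unlike the planar models of [1], these systems are not solved in closed form, and the exponents $1/32$ and $1/84$ exclude faster laws. We have not optimized these exponents, the degree or the dimension. Three questions remain open:

1. Does Theorem 2 hold in dimension three?
2. Can the range of exponents be extended up to $1/2$?
3. Can an arbitrarily slow law be imposed on the distance at all large times, and not only on its envelope?

## Appendix A: Proof of Lemma 1

Write $\alpha=[0;c_1,c_2,\dots]$ with $c_1=c_2=1$. Let $P_n/Q_n$ be its convergents, so that $Q_2=2$. We use the classical facts [11]

$$
\frac1{2Q_{n+1}}<|Q_n\alpha-P_n|<\frac1{Q_{n+1}},\qquad
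|k\alpha-m|\ge|Q_n\alpha-P_n|\quad(1\le k<Q_{n+1},\ m\in\mathbb Z).
\tag{A1}
$$

Let $Q_n\le1/\varepsilon<Q_{n+1}$, with $n\ge2$.

**Upper bound.** Split the indices $k\ge1$ into consecutive blocks of length $\lfloor1/\varepsilon\rfloor+1$. Within one block, (A1) shows that the numbers $m-k\alpha$ are mutually separated by at least $\Delta=1/(2Q_{n+1})$. The sum of $T_{mk}$ over that block is therefore at most

$$
2\sum_{j\ge0}\frac{\varepsilon^2}{\varepsilon^2+j^2\Delta^2}\le2+\frac{\pi\varepsilon}\Delta\le2+2\pi(c_{n+1}+1).
$$

In block number $i\ge0$ we have $\lambda^{2(m+k-2)}\le e^{-2i}$ and $\varepsilon k\le2(i+1)$. Hence there is an absolute integer $F_0$ with

$$
F_\alpha(\varepsilon)\le\frac{\gamma^4}2\sum_{m,k\ge1}\lambda^{2(m+k-2)}(1+\varepsilon k)\,T_{mk}\le F_0c_{n+1}.
\tag{A2}
$$

**Lower bound.** Put $J=\min\{1/(\varepsilon Q_n),\varepsilon Q_{n+1}\}\ge1$. For $(m,k)=j(P_n,Q_n)$ with $1\le j\le J$, we have $T_{mk}\ge1/5$ and $\lambda^{2(m+k-2)}\ge4^{-4}$. Thus $F_\alpha\ge c_0J$, with $c_0$ absolute, and

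$$
\int_{\ln Q_n}^{\ln Q_{n+1}}F_\alpha(e^{-u})\,du\ge2c_0\big(\sqrt{Q_{n+1}/Q_n}-1\big).
$$

Fix an integer $D$ with $2c_0(\sqrt D-1)\ge(F_0+1)\ln(D+1)$. From now on all partial quotients lie in $\{1,D\}$.

Put $E_n(\alpha)=\Phi(\ln Q_n)-a(\ln Q_n)$. Since $c_{n+1}\le Q_{n+1}/Q_n\le c_{n+1}+1$, the two bounds give

$$
c_{n+1}=1\ \Rightarrow\ E_{n+1}\le E_n,\qquad c_{n+1}=D\ \Rightarrow\ E_{n+1}\ge E_n .
\tag{A3}
$$

By (A2), $\Phi-a$ varies by at most an absolute constant $B$ on each interval $[\ln Q_n,\ln Q_{n+1}]$.

**Dependence on later digits.** If $\alpha$ and $\alpha'$ share $c_1,\dots,c_n$, then $|\alpha-\alpha'|\le Q_n^{-2}$. Since $|\partial_\alpha\ln T_{mk}|\le2k/\varepsilon$,

$$|T_{mk}-T'_{mk}|\le(T_{mk}+T'_{mk})\,\frac{2k}{\varepsilon Q_n^{2}} .$$

By (A2), $|F_\alpha-F_{\alpha'}|\le4F_0D\,\varepsilon^{-2}Q_n^{-2}$. Integration gives

$$
|E_n(\alpha)-E_n(\alpha')|\le2F_0D .
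\tag{A4}
$$

**Choice of digits.** Given $c_1,\dots,c_n$, let $\alpha_n=[0;c_1,\dots,c_n,1,1,\dots]$. Choose $c_{n+1}=D$ if $E_n(\alpha_n)<0$, and $c_{n+1}=1$ otherwise.

For the resulting $\alpha$, (A3) and (A4) show that $E_n$ cannot increase at the next step when it exceeds $2F_0D$, and cannot decrease when it is below $-2F_0D$. Since $|E_2|\le1$, induction gives $|E_n|\le2F_0D+B$. This proves (3). ∎

## Appendix B: Proof of Lemma 2

Put $\delta=1-\lambda^2=\gamma\varepsilon$, and define angles $\chi_j$ by

$$e^{i\chi_j}=\frac{e^{i\varphi_j}-\lambda}{1-\lambda e^{i\varphi_j}} .$$

Then $\mathcal L\chi_j=\delta\omega_j$, and $|\partial_\varepsilon\chi_j|\le2/\varepsilon$ at fixed $\varphi_j$. Expanding $e^{i\varphi_j}-\lambda=\delta e^{i\chi_j}/(1+\lambda e^{i\chi_j})$ gives

$$
p=\delta^2\sum_{m,k\ge1}(-\lambda)^{m+k-2}\cos(m\chi_1-k\chi_2).
\tag{B1}
$$

For functions of $\chi$, use the submultiplicative norms

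$$\|u\|_j=\sum_{\nu\in\mathbb Z^2}(1+|\nu|)^j|\hat u_\nu|,\qquad j\le2 .$$

From (B1), $\|p\|_j+\varepsilon\|\partial_\varepsilon p\|_j\le C\varepsilon^{-j}$.

Define $G_1$ and $u$ by

$$
\hat G_{1,\nu}=\frac{\hat p_\nu}{\varepsilon^4(i\delta\,\nu\cdot\omega-\varepsilon^2)},\qquad u=-\varepsilon^2G_1p .
$$

Then $(\mathcal L-\varepsilon^2)G_1=p/\varepsilon^4$, so $\mathcal L(G_1y)=py/\varepsilon^4-u$. The mean of $u$ is

$$
\hat u_0=\sum_\nu\frac{|\hat p_\nu|^2}{\varepsilon^4+\delta^2(\nu\cdot\omega)^2}=F_\alpha(\varepsilon),
$$

by (B1) and (2).

The multiplier defining $G_1$ is at most $\varepsilon^{-6}$ in modulus, and its $\varepsilon$-derivative is at most $C\varepsilon^{-7}$. Hence

$$
\|G_1\|_j+\varepsilon\|\partial_\varepsilon G_1\|_j\le C\varepsilon^{-6-j},\qquad
\|u\|_j+\varepsilon\|\partial_\varepsilon u\|_j\le C\varepsilon^{-4-j}.
$$

Let $G_0$ have mean zero and $\hat G_{0,\nu}=\hat u_\nu/(i\delta\,\nu\cdot\omega)$ for $\nu\ne0$. Then $\mathcal LG_0=u-F_\alpha$, which proves the identity in (4).

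The partial quotients of $\alpha$ are at most $D$, so (A1) gives $|\nu\cdot\omega|\ge c/|\nu|$. Therefore

$$\|G_0\|_j+\varepsilon\|\partial_\varepsilon G_0\|_j\le C\varepsilon^{-6-j}\qquad(j=0,1).$$

Passing from $\partial_\varepsilon$ at fixed $\chi$ to $\partial_\varepsilon$ at fixed $\varphi$ adds at most $C\varepsilon^{-1}\|G_i\|_1\le C\varepsilon^{-8}$. This proves the bounds in (4). ∎

## References

[1] A. Provata, *Constructive approach to limiting periodic orbits with exponential and power law dynamics*, arXiv:1803.02080 (2018).

[2] J. Margalef-Bentabol and D. Peralta-Salas, *Realization problems for limit cycles of planar polynomial vector fields*, arXiv:1507.00698 (2015).

[3] N. Namura, T. Ishii and H. Nakao, *Designing two-dimensional limit-cycle oscillators with prescribed trajectories and phase-response characteristics*, arXiv:2301.07237 (2023).

[4] O. Bournez and A. Pouly, *A universal ordinary differential equation*, Log. Methods Comput. Sci. **16**(1), 28 (2020).

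[5] M. Korda, *Lyapunov stability of polynomial vector fields is undecidable*, arXiv:2609.22058 (2026).

[6] I. O. Shevchenko, J. Liu and X. Liu, *Global asymptotic stability of homogeneous polynomial vector fields is undecidable*, arXiv:2610.12434 (2026).

[7] A. A. Ahmadi and B. El Khadir, *A globally asymptotically stable polynomial vector field with rational coefficients and no local polynomial Lyapunov function*, arXiv:1803.06087 (2018).

[8] *Converse Lyapunov theorems for planar singularities and two oscillatory modes*, arXiv:2612.28914 (2026), Theorem 11.1.

[9] T. Vijayaraghavan, *Sur la croissance des fonctions définies par les équations différentielles*, C. R. Acad. Sci. Paris **194**, 827 (1932).

[10] G. B. Ermentrout and N. Kopell, *Parabolic bursting in an excitable system coupled with a slow oscillation*, SIAM J. Appl. Math. **46**, 233 (1986).

[11] A. Ya. Khinchin, *Continued Fractions* (University of Chicago Press, 1964).
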